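\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\triplet}{\mathcal W(p)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Zhu's bimodules and $C_2$-quotients]{Zhu's bimodules and $C_2$-quotients for the triplet $\W$-algebras}
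\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Milas proved that Zhu's algebra and the $C_2$-algebra of the triplet vertex algebra $\triplet$ have the same dimension. We extend this equality from the vacuum module to the whole module category. For every $\triplet$-module $M$, logarithmic or not, the Frenkel--Zhu bimodule $A(M)$ and the quotient $M/C_2(M)$ have the same dimension, which we compute. We also prove that the equality characterizes $\triplet$ among the triplet algebras $\W_{p,q}$. For all coprime $p,q\ge 2$, the dimension of the $C_2$-algebra of $\W_{p,q}$ exceeds that of Zhu's algebra by at least $3(p-1)(q-1)$ and by at most $3(p-1)(q-1)+6(\min(p,q)-1)$. For $\W_{2,3}$ this confirms a prediction of Adamovi\'c and Milas.
\end{abstract}

\maketitle

\section{Introduction}

Every module $M$ for a vertex operator algebra $V$ has two basic quotients:
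\begin{itemize}
\item[(i)] the bimodule $A(M)$ over Zhu's algebra $A(V)$, defined in \cite{FZ}, \cite{Z};
\item[(ii)] the module $\PP(M)=M/C_2(M)$ over the Poisson algebra $\PP(V)$.
\end{itemize}
The first is a space of coinvariants on the sphere with highest weight conditions at two points, and it is the standard tool for computing fusion rules. The second appears when the two points collide. There is a surjection $\PP(M)\to\gr A(M)$, so that
\begin{equation}\label{ineq}
\dim \PP(M)\ \ge\ \dim A(M).
\end{equation}

The problem of deciding when equality holds for $M=V$ was studied by Gaberdiel and Gannon \cite{GG}, mainly for rational $V$. Adamovi\'c and Milas \cite{AM2} solved it for the triplet vertex algebra $\triplet$, which is $C_2$-cofinite and irrational. They proved that
\begin{equation}\label{AM}
\dim A(\triplet)=\dim\PP(\triplet)=6p-1;
\end{equation}
see also \cite{NT}. Equality has since been found for the even part of the symplectic fermions \cite{AC} and for an irrational principal $\W$-algebra of type $D_4$ \cite{AV}. The algebra $\triplet=\W_{1,p}$ belongs to the two-parameter family $\W_{p,q}$ of \cite{FGST}. It is shown in \cite{AM2} that $\dim A(\W_{2,3})=38$, and it is predicted there that (\ref{ineq}) is strict for $\W_{2,3}$. The center of $A(\W_{2,q})$ was found in \cite{AM3}. Tsuchiya and Wood \cite{TW2} obtained relations in $A(\W_{p,q})$ and $\PP(\W_{p,q})$, from which they deduced $C_2$-cofiniteness and the classification of irreducible modules.

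We extend (\ref{AM}) in two directions: (a) from the vacuum module to all $\triplet$-modules, and (b) from $\W_{1,p}$ to a comparison of the two algebras for all $\W_{p,q}$.

Let $\Lambda(s)$ and $\Pi(s)$, $1\le s\le p$, be the irreducible $\triplet$-modules, with $\Lambda(1)=\triplet$. We write $[M:S]$ for composition multiplicities. Our main result is the following.

\begin{theorem}\label{main}
Let $p\ge2$ and let $M$ be any $\triplet$-module of finite length, possibly logarithmic. Then the map $\PP(M)\to\gr A(M)$ is an isomorphism. The common dimension of $A(M)$ and $\PP(M)$ is
\begin{equation}\label{formula}
\begin{split}
\delta(M)=\sum_{s=1}^p\Bigl(&s(2p+3s)\,[M:\Lambda(s)]+2s(3p-s)\,[M:\Pi(s)]\\
&+4s(p-s)\dim\Hom(M,\Lambda(s))\Bigr).
\end{split}
\end{equation}
\end{theorem}

In particular $\delta(\Lambda(s))=s(6p-s)$ and $\delta(\Pi(s))=2s(3p-s)$. The case $M=\Lambda(1)$ is (\ref{AM}). Feigin and Tipunin \cite{FT} expect, for a wide class of vertex algebras, that colliding highest weight conditions amounts to fusing the corresponding induced modules. They study this for a family of conditions on the doublet extension of $\triplet$. Theorem \ref{main} is a statement of this kind for Zhu's conditions on $\triplet$ itself.

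The remaining triplet algebras behave differently.

\begin{theorem}\label{main2}
Let $p,q\ge2$ be coprime. Then
$$\dim A(\W_{p,q})=\tfrac12(3p-1)(3q-1)+3pq,$$
and the difference $d_{p,q}=\dim\PP(\W_{p,q})-\dim A(\W_{p,q})$ satisfies
$$3(p-1)(q-1)\ \le\ d_{p,q}\ \le\ 3(p-1)(q-1)+6\bigl(\min(p,q)-1\bigr).$$
\end{theorem}

The lower bound is attained for $\W_{2,3}$, whose $C_2$-algebra has dimension $44$. In general we determine the algebra $\PP(\W_{p,q})$ only up to one integer; see Theorem \ref{thm-C2} and Remark \ref{open}. The two theorems give a complete answer to the question of equality.

\begin{corollary}
For coprime positive integers $p,q$ with $pq>1$ the following are equivalent:
\begin{itemize}
\item[(1)] $\dim A(\W_{p,q})=\dim\PP(\W_{p,q})$;
\item[(2)] $\dim A(M)=\dim\PP(M)$ for every $\W_{p,q}$-module $M$ of finite length;
\item[(3)] $p=1$ or $q=1$.
\end{itemize}
\end{corollary}

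Let us describe the method. The lower bound in Theorem \ref{main} comes from the fusion rules. For the upper bound we first divide $M$ by the images of the operators $L(-m)$, $m\ge3$, which leaves a module over a polynomial ring in two variables. The remaining relations obey a three-term recursion. For irreducible $M$ it shows that $\PP(M)$ is a sum of complete intersections. This recursion, which is solved by Hahn polynomials, replaces the constant term identities of \cite{AM2}. Since $\delta$ is not additive, the irreducible case does not imply the general one, and in Section \ref{sec-all} we determine exactly which part of $\PP(\Lambda(s))$ is killed in a nonsplit extension.

\section{Main definitions}

Let $V=\bigoplus_{n\ge0}V(n)$ be a vertex operator algebra with $V(0)=\C{\bf 1}$. We write $Y(a,z)=\sum a_nz^{-n-1}$, $L(n)=\omega_{n+1}$ and $o(a)=a_{\wt a-1}$. All $V$-modules have finite length and are graded by finite-dimensional generalized eigenspaces of $L(0)$. For a module $M$, homogeneous $a\in V$ and $m\in M$, put
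$$a\circ_n m=\Res_z\frac{(1+z)^{\wt a}}{z^n}\,Y(a,z)m .$$
Let $O(M)$ be the span of the vectors $a\circ_2m$, and let $C_2(M)$ be the span of the vectors $a_{-2}m$. They contain $a\circ_nm$ and $a_{-n}m$, respectively, for all $n\ge2$. We set
$$A(M)=M/O(M),\qquad \PP(M)=M/C_2(M).$$
The weight filtration of $M$ induces a filtration of $A(M)$. The top component of $a\circ_2m$ is $a_{-2}m$, which gives the surjection $\PP(M)\to\gr A(M)$. The functor $\PP$ is right exact, and $\PP(M)$ is a module over the commutative algebra $\PP(V)$, with $a$ acting as $a_{-1}$. We recall a standard fact.

\begin{lemma}\label{gen}
If $V$ is strongly generated by a set $S$ of homogeneous vectors of positive weight, then $C_2(M)$ is spanned by the vectors $a_{-n}m$ with $a\in S$, $n\ge2$, $m\in M$.
\end{lemma}

\begin{proof}
Let $C$ be this span. We show that $b_{-n}M\subset C$ for $n\ge2$ by induction on $\wt b$. We may take $b=a_{-k}c$ with $a\in S$ and $k\ge1$. Then $b_{-n}$ is a combination of the operators $a_{-k-i}c_{-n+i}$ and $c_{-k-n-i}a_i$, $i\ge0$. Only $a_{-1}c_{-n}$ needs attention. It equals $c_{-n}a_{-1}+\sum_{j\ge0}(-1)^j(a_jc)_{-1-n-j}$, and the induction hypothesis applies to each term.
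\end{proof}

Let $Vir_-$ be the span of the $L(-m)$, $m\ge1$, and let $\mathfrak n$ be the ideal spanned by the $L(-m)$, $m\ge3$. For a Virasoro module $U$ put $\ol U=U/\mathfrak nU$. This is a module over
$$R=U(Vir_-/\mathfrak n)=\C[\mu,T],\qquad \mu=L(-1),\quad T=L(-2).$$
We grade $R$ by $\deg\mu=1$ and $\deg T=2$. If $f,g\in R$ are homogeneous and coprime, then
\begin{equation}\label{bezout}
\dim R/(f,g)=\tfrac12\deg f\cdot\deg g .
\end{equation}

Put $I_n=\{1-n,3-n,\dots,n-1\}$. We use the following result of Feigin and Fuchs \cite{FF} (see also \cite{IK}). For positive integers $r,s$, the Verma module of central charge $13-6\kappa-6\kappa^{-1}$ and lowest weight $((r\kappa-s)^2-(\kappa-1)^2)/4\kappa$ has a singular vector of level $rs$. It is given by an element $\widehat\chi_{r,s}\in U(Vir_-)$ whose image in $R$ is
\begin{equation}\label{FF}
\chi_{r,s}=\prod_{a\in I_r}\prod_{b\in I_s}\bigl(\mu-(a\kappa+b)\tau\bigr),\qquad\text{where } T=\kappa\tau^2 .
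\end{equation}

Finally, $\C^r$ denotes the irreducible $r$-dimensional module for $SL_2=SL_2(\C)$.

\section{A recursion for Virasoro coinvariants}\label{sec-rec}

The first lemma is a form of the conformal Ward identities of \cite{BPZ}.

\begin{lemma}\label{ward}
Let $\Y:U_0\otimes U_1\to U_2((z))$ be an intertwining operator for the Virasoro algebra. Let $X$ be an $R$-module, and let $\varphi:U_2\to X$ be induced by an $R$-linear map $\ol{U_2}\to X$. Let $v\in U_1$ satisfy $L(0)v=\eta v$ and
\begin{equation}\label{hyp}
\varphi(\Y(a,z)L(m)v)=0\qquad(a\in U_0,\ m>0).
\end{equation}
Put $f^a=\varphi(\Y(a,z)v)$. Then $f^{L(-1)a}=\partial_zf^a$, and for $m\ge2$
$$f^{L(-m)a}=\Bigl(\delta_{m,2}T+(-1)^m\bigl(z^{1-m}(\mu-\partial_z)+(m-1)\eta z^{-m}\bigr)\Bigr)f^a .$$
\end{lemma}

\begin{proof}
The Jacobi identity expresses $\Y(L(-m)a,z)$ as
$$\sum_{i\ge0}\binom{m+i-2}{i}\Bigl(z^iL(-m-i)\Y(a,z)+(-1)^mz^{1-m-i}\Y(a,z)L(i-1)\Bigr).$$
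Apply this to $v$, then apply $\varphi$, and use $\Y(a,z)L(-1)=(L(-1)-\partial_z)\Y(a,z)$.
\end{proof}

From here to the end of Section \ref{sec-all} we fix $p\ge2$ and take $\kappa=p$. Put
$$h_{r,s}=\frac{(rp-s)^2-(p-1)^2}{4p},\qquad h=h_{3,1}=2p-1 .$$
For $r\ge1$ and $1\le s\le p$, let $L_{r,s}$ be the irreducible Virasoro module of lowest weight $h_{r,s}$. It is the quotient of a Verma module by the Verma submodule generated by $\widehat\chi_{r,s}$ \cite{FF}. Verma modules are free over $U(\mathfrak n)$, and multiplication by $\chi_{r,s}$ is injective on $R$. Hence
\begin{equation}\label{exact}
\ol{L_{r,s}}=R/(\chi_{r,s}),\qquad H_1(\mathfrak n,L_{r,s})=0 .
\end{equation}
For homogeneous $f\in R$ we write $f(\beta)$ for the value at $\mu=\beta$, $T=p$. In this sense the roots of $\chi_{r,s}$ are the elements of $pI_r+I_s$, and $f$ is coprime to $\chi_{r,s}$ exactly when it vanishes at none of them. Define
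$$\Theta_u=\prod_{j\in I_p}\bigl(\mu^2-(u+j)^2\,T/p\bigr).$$

\begin{proposition}\label{rec}
In Lemma \ref{ward} let $U_0=L_{3,1}$, with lowest weight vector $w$, and let $\eta=(u^2-(p-1)^2)/4p$ with $u\in\Z_{\ge0}$. Write $f^w=\sum f_kz^k$. Then
\begin{equation}\label{three}
(k+h)\bigl((k+p-1)^2-u^2\bigr)f_k=2p(2k+h-2)\,\mu f_{k-1}+4p(k-2)\,Tf_{k-2}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] The $R$-module $\sum_{k\ge1}Rf_k$ is generated by $f_1$ if $u\le p$, and by $f_1$ and $f_{u-p+1}$ if $u\ge p$.
\item[(b)] If $T$ is injective on $X$ and $f_0=f_1=0$, then $f_k=0$ for all $k\le1$.
\item[(c)] If $u>p$ and $f_k=0$ for $k<-h$, then $f_1=c\,\Theta_uf_{-h}$ for some $c\in\C^\times$.
\end{itemize}
\end{proposition}

\begin{proof}
The vector $w$ is killed by $L(-1)^3-4pL(-2)L(-1)+2phL(-3)$. By Lemma \ref{ward}, $f^w$ is killed by
$$\partial_z^3-4p\bigl(T+z^{-1}(\mu-\partial_z)+\eta z^{-2}\bigr)\partial_z-2ph\bigl(z^{-2}(\mu-\partial_z)+2\eta z^{-3}\bigr).$$
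The coefficient of $z^{k-3}$ gives (\ref{three}). For $k\ge2$ the coefficient of $f_k$ vanishes only when $k=u-p+1$. The coefficient of $Tf_{k-2}$ vanishes exactly when $k=2$. This proves (a) and (b). Part (c) is Theorem \ref{hahn} below, with $n=k+h$.
\end{proof}

Write $\Y(w,z)=\sum w_nz^{-n-1}$, so that $f_k=\varphi(w_{-k-1}v)$. Since $[L(-m),w_n]\in\C w_{n-m}$, for $x\in U(Vir_-)$ with image $\bar x\in R$ we have
\begin{equation}\label{comm}
\varphi(w_{-k-1}\,xv)\in\bar xf_k+\sum_{j>k}Rf_j .
\end{equation}

\section{A lower bound for Zhu's bimodules}\label{sec-lower}

We first recall the facts about $V=\triplet$ that we need. Let $\la\alpha,\alpha\ra=2p$, and let $M(1)$ be the Heisenberg subalgebra of the lattice vertex algebra $V_{\Z\alpha}$. The algebra $V\subset V_{\Z\alpha}$ is $C_2$-cofinite and is strongly generated by
$$\omega=\tfrac1{4p}\alpha(-1)^2{\bf 1}+\tfrac{p-1}{2p}\alpha(-2){\bf 1},\qquad F=e^{-\alpha},\quad H=QF,\quad E=Q^2F,$$
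where $Q=e^\alpha_0$ \cite{AM1}. The group $SL_2$ acts on $V$ through $PSL_2$ by automorphisms, and $Q$ and $\alpha(0)$ belong to its Lie algebra \cite{ALM}.

Suppose that $\End M=\C$ and that $M$ is isomorphic to all of its twists by $SL_2$. Then $M$ has a unique rational action of $SL_2$ compatible with that on $V$, because an algebraic central extension of $SL_2$ by $\C^\times$ splits uniquely. This applies to the irreducible modules. We use the following results.

\smallskip
\noindent(F1) \cite{A}, \cite{AM1}; see also \cite{MY}. As modules for $SL_2$ and the Virasoro algebra,
$$\Lambda(s)=\bigoplus_{r\ \rm odd}\C^r\otimes L_{r,s},\qquad \Pi(s)=\bigoplus_{r\ \rm even}\C^r\otimes L_{r,s}.$$
These are submodules of $V_{\Z\alpha}$-modules. The singular vectors of the $r$-th summand are spanned by the $Q^je^{\gamma_s-(r-1)\alpha/2}$, $0\le j<r$, where $\gamma_s=(s-1)\alpha/2p$. For every $\lambda$ we have $o(H)e^\lambda=\binom{\la\lambda,\alpha\ra}{2p-1}e^\lambda$.

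\smallskip
\noindent(F2) \cite{NT}. Let $P_s^+$ and $P_s^-$ be the projective covers of $\Lambda(s)$ and $\Pi(s)$. They are self-dual, hence injective. We have $P_p^+=\Lambda(p)$ and $P_p^-=\Pi(p)$. For $s<p$ the Loewy layers of $P_s^+$ are $\Lambda(s)$, $\Pi(p-s)^{\oplus2}$, $\Lambda(s)$, and those of $P_s^-$ are obtained by interchanging $\Lambda$ and $\Pi$. For $s<p$ there is a nonsplit exact sequence
$$0\to\Lambda(s)\to V_{\gamma_s+\Z\alpha}\to\Pi(p-s)\to0 .$$

\smallskip
\noindent(F3) \cite{TW1}; see also \cite{MY}. The braided tensor category of $V$-modules is rigid, with contragredients as duals. We have $\Pi(1)\boxtimes\Lambda(s)=\Pi(s)$, $\Pi(1)\boxtimes\Pi(s)=\Lambda(s)$ and
$$\Lambda(i)\boxtimes\Lambda(j)=\bigoplus_{l=|i-j|+1}^{\min(i+j-1,\,2p-1-i-j)}\Lambda(l)\ \oplus\bigoplus_{l=2p+1-i-j}^{p}P_l^+,$$
where both sums run over $l\equiv i+j+1\pmod 2$.

\smallskip
Define
$$P=\bigoplus_{i=1}^pP_i^+,\qquad S=\bigoplus_{i=1}^p\Pi(i),\qquad B=P\oplus S\oplus S .$$
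The next lemma is the elementary half of the Frenkel--Zhu description of fusion rules \cite{FZ}.

\begin{lemma}\label{inject}
For every module $M$ we have $\dim A(M)\ge\dim\Hom(M,B\boxtimes B)$.
\end{lemma}

\begin{proof}
Each $P_i^+$ is generated by one vector of its lowest weight $h_{1,i}$. Each $\Pi(i)^{\oplus2}$ is also generated by one vector of lowest weight, because the top component of $\Pi(i)$ is an irreducible two-dimensional $A(V)$-module. The heads of these modules have no common constituents. So the sum $\xi$ of these vectors generates $B$, and $\xi$ is killed by all modes which lower the weight.

Since $B$ is self-dual, $\Hom(M,B\boxtimes B)\cong\Hom(M\boxtimes B,B')$. This is the space of $P(1)$-intertwining maps \cite{HLZ}. We view such a map as a trilinear form $\Phi$ on $B\times M\times B$. For $a\in V$ and $f\in\C[z^{\pm1},(z-1)^{-1}]$ it satisfies
\begin{multline*}
\Phi\bigl(b',\Res_xf(1+x)Y(a,x)m,b\bigr)\\
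=\Phi\bigl(\Res_zf_\infty(z)Y^o(a,z)b',m,b\bigr)-\Phi\bigl(b',m,\Res_zf_0(z)Y(a,z)b\bigr).
\end{multline*}
Here $Y^o$ is the opposite vertex operator, and $f_0$, $f_\infty$ are the expansions of $f$ at $0$ and $\infty$.

For $f=z^{\wt a}(z-1)^{-2}$, only modes which lower the weight occur on the right. Hence $\Phi(\xi,\cdot,\xi)$ vanishes on $O(M)$. On the other hand, $f_0$ and $f_\infty$ can be prescribed independently to any finite order. So the condition $\Phi(b',M,b)=0$ is preserved when a mode is applied to $b$ or to $b'$. Thus $\Phi\mapsto\Phi(\xi,\cdot,\xi)$ is an injection into $A(M)^*$.
\end{proof}

\begin{proposition}\label{lower}
For every module $M$ we have $\dim\PP(M)\ge\dim A(M)\ge\delta(M)$.
\end{proposition}

\begin{proof}
We show that $\dim\Hom(M,B\boxtimes B)=\delta(M)$. By (F3), for $s<p$ the module $\Lambda(s)$ is a summand of $\Pi(i)\boxtimes\Pi(j)$ exactly when $i-j\in I_s$ and $i+j\in p+I_{p-s}$. There are $s(p-s)$ such pairs. Therefore
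$$B\boxtimes B\cong(\text{an injective module})\oplus\bigoplus_{s<p}\Lambda(s)^{\oplus4s(p-s)} .$$
It follows that $\dim\Hom(M,B\boxtimes B)-\delta(M)$ is additive in $M$, and we may assume that $M$ is $\Lambda(s)$ or $\Pi(s)$.

In the Grothendieck ring define $U_1=1$, $U_2=[\Lambda(2)]$ and $U_{l+1}=U_2U_l-U_{l-1}$. With the convention $\Lambda(0)=0$, (F2) and (F3) give
\begin{align*}
U_j&=[\Lambda(j)],\qquad U_{p+j}=[\Lambda(p-j)]+2[\Pi(j)]&&(1\le j\le p),\\
U_{2p+j}&=3[\Lambda(j)]+2[\Pi(p-j)]&&(1\le j<p).
\end{align*}
In particular $[P]=U_1+\dots+U_{2p-1}$ and $[\Pi(1)\boxtimes S]=U_1+\dots+U_p$.

Put $b=s(s-1)/2$ and $e=\lfloor s^2/4\rfloor$. For $n\ge s$, expand $U_s(U_1+\dots+U_n)$ by the rule $U_sU_i=U_{|s-i|+1}+U_{|s-i|+3}+\dots+U_{s+i-1}$. There are $sn-b$ terms. For $1\le j\le s$ the term $U_{n+j}$ occurs $\lfloor(s-j+1)/2\rfloor$ times. So $e$ terms have index greater than $n$, and $2e-b$ of these have index $n+1$. If $n=2p-1$, then $ps-b$ terms have index at most $p$.

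Now $\dim\Hom(X,P)$ is the number of composition factors of $X$ of type $\Lambda$. Also, the indecomposable summands of $\Lambda(s)\boxtimes\Lambda(i)$ correspond to the terms of index at most $p$ in $U_sU_i$, and each of them has a simple head of type $\Lambda$. We obtain the following dimensions:
$$
\begin{array}{c|c|c|c}
M&\Hom(M\boxtimes P,P)&\Hom(M\boxtimes S,P)&\Hom(M\boxtimes S,S)\\ \hline
\Lambda(s)&(2p-1)s+2b-4e&2e&ps-b-e\\
\Pi(s)&2(p-1)s&ps-b&0
\end{array}
$$
By rigidity and self-duality, $\dim\Hom(M,B\boxtimes B)$ is the sum of the three entries in a row, with weights $1,4,4$. The results are $s(6p-s)$ and $2s(3p-s)$, as required.
\end{proof}

\section{Structure of $\PP(M)$ for irreducible modules}\label{sec-irr}

Let $M=\bigoplus_r\C^r\otimes M_r$ be a module with a compatible action of $SL_2$. The summand $\C^3\otimes L_{3,1}$ of $V$ acts on $M$ through the projections $\C^3\otimes\C^{r'}\to\C^r$ and Virasoro intertwining operators
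$$\Y^{r'r}:L_{3,1}\otimes M_{r'}\to M_r((z)).$$
Let $w_n^{r'r}$ be the modes of $\Y^{r'r}(w,z)$. By Lemma \ref{gen},
\begin{equation}\label{J}
\PP(M)=\bigoplus_r\C^r\otimes\ol{M_r}/J_r,
\end{equation}
where $J_r$ is spanned by the classes of the vectors $w^{r'r}_{-k-1}y$ with $k\ge1$ and $y\in M_{r'}$.

Now let $M$ be $\Lambda(s)$ or $\Pi(s)$. Let $v_r$ be the lowest weight vector of $M_r=L_{r,s}$, and let $f_k^{r'r}\in R/(\chi_{r,s})$ be the class of $w^{r'r}_{-k-1}v_{r'}$. By (\ref{comm}), the ideal $J_r$ is generated by the $f_k^{r'r}$ with $k\ge1$. Proposition \ref{rec} applies to $f^{r'r}$ with $u=r'p-s$, and
$$\deg f_k^{r'r}=h_{r',s}-h_{r,s}+h+k,\qquad h_{r+2,s}-h_{r,s}=(r+1)p-s .$$

\begin{theorem}\label{irr}
Let $1\le s\le p$. The quotient $\ol{L_{r,s}}/J_r$ has dimension $s(3p-s)$ for $r=1,2$ and vanishes for $r\ge4$. For $r=3$ it equals $R/(\chi_{1,s},\Theta_{3p-s})$ and has dimension $ps$. Consequently $\dim\PP(M)=\dim A(M)=\delta(M)$ for every irreducible module $M$.
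\end{theorem}

\begin{proof}
Since $s(3p-s)+3ps=\delta(\Lambda(s))$ and $2s(3p-s)=\delta(\Pi(s))$, Proposition \ref{lower} shows that it suffices to prove upper bounds.

Let $\lambda=\gamma_s-(r-1)\alpha/2$. The series $Y(F,z)e^\lambda$ begins with a nonzero multiple of $z^{(r-1)p-s+1}e^{\lambda-\alpha}$. Hence $f_k^{r,r+2}$ is a nonzero constant for $k=(r-1)p-s+1$. If $r\ge2$, then $\la\lambda,\alpha\ra<0$, so $o(H)e^\lambda\ne0$ by (F1). Hence $f^{rr}_{-h}$ is a nonzero constant for $r\ge2$.

\smallskip
{\em The case $r\ge4$.} Here $(r-3)p-s+1\ge1$, so $J_r$ contains a nonzero constant.

\smallskip
{\em The case $r=3$.} Put $f_k=f_k^{13}$, which has degree $k+s-1$. In degrees below $3s$ we may identify $\ol{L_{3,s}}$ with $R$. The polynomials $f_0$ and $f_1$ have no common zero with $T\ne0$, for otherwise (\ref{three}) would force the constant $f_{1-s}$ to vanish. Modulo $T$, (\ref{three}) shows that $f_1$ is a nonzero multiple of $\mu^s$, since $2k+h-2$ is odd. So $f_0$ and $f_1$ are coprime.

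The relation $\widehat\chi_{1,s}v_1=0$, together with (\ref{comm}) and Proposition \ref{rec}(a), gives $\chi_{1,s}f_0\in Rf_1$. This is a relation of degree $2s-1$, so it holds in $R$. Therefore $f_1$ is a nonzero multiple of $\chi_{1,s}$.

By Proposition \ref{rec}(c), $f_1^{33}$ is a nonzero multiple of $\Theta_{3p-s}$. The roots of $\Theta_{3p-s}$ have absolute value at least $2p-s+1$, so it is coprime to $\chi_{1,s}$. Thus $\ol{L_{3,s}}/J_3$ is a quotient of $R/(\chi_{1,s},\Theta_{3p-s})$, which has dimension $ps$ by (\ref{bezout}). For $s=1$ we obtain in particular
\begin{equation}\label{TpH}
L(-2)^pH\in C_2(V).
\end{equation}

\smallskip
{\em The case $r=1$.} By Proposition \ref{rec}(a), $J_1$ is generated by $f=f_1^{31}$ and $g=f^{31}_{2p-s+1}$, of degrees $4p-s$ and $6p-2s$. Since $V$ is $C_2$-cofinite, $T$ is nilpotent on $\PP(M)$. So $f$ and $g$ have no common root in $I_s$. If $0\in I_s$, then $s$ is odd, so $f$ has odd degree and $f(0)=0$. It follows that $g+c\mu^{2p-s}f$ is coprime to $\chi_{1,s}$ for generic $c\in\C$. Now (\ref{bezout}) gives the bound $s(3p-s)$.

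\smallskip
{\em The case $r=2$.} Put $f_k=f_k^{22}$. By (\ref{TpH}), $T^pf_0\in J_2$. This element has degree $4p-1$, whereas the $f_k^{42}$ with $k\ge1$ have degree at least $5p-s\ge4p$. By Proposition \ref{rec}(a),
$$T^pf_0\in Rf_1+Rf_{p-s+1}.$$
Suppose that $f_1$ and $f_{p-s+1}$ vanish at a root of $\chi_{2,s}$. Then so does $f_0$, and by Proposition \ref{rec}(b) so does the nonzero constant $f_{-h}$. This is impossible. Since $0$ is not a root of $\chi_{2,s}$, the element $f_{p-s+1}+c\mu^{p-s}f_1$ is coprime to $\chi_{2,s}$ for generic $c$. Its degree is $3p-s$, and (\ref{bezout}) again gives the bound $s(3p-s)$.
\end{proof}

\section{Structure of $\PP(M)$ for arbitrary modules}\label{sec-all}

Fix $s$ with $1\le s<p$, and abbreviate
$$\Lambda=\Lambda(s),\quad \Pi=\Pi(p-s),\quad L_r=L_{r,s},\quad \gamma=\gamma_s,\quad \chi=\chi_{2,p-s}.$$
The ideals $J_1$ and $J_3$ refer to $\Lambda$, so that
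$$\PP(\Lambda)=\PP_1\oplus(\C^3\otimes\PP_3),\qquad \PP_r=\ol{L_r}/J_r .$$
The {\em level} of a vector is its weight minus $h_{1,s}$. The vectors $v_1$, $v_3$, $v_5$ have levels $0$, $2p-s$, $6p-2s$, and the top component of $\Pi$ has level $s$.

Let $Z$ be the kernel of the map $\PP(\Lambda)\to\PP(P_s^+)$ induced by $\Lambda=\soc P_s^+$. Since $P_s^+$ is injective, $Z$ contains the kernel of $\PP(\Lambda)\to\PP(M)$ for every embedding $\Lambda\subset M$. By uniqueness of injective hulls, $Z$ is stable under $SL_2$. Hence
$$Z=Z_1\oplus(\C^3\otimes Z_3)$$
for ideals $Z_r\subset\PP_r$.

\begin{lemma}\label{Zbound}
We have $\dim Z\le4s(p-s)$.
\end{lemma}

\begin{proof}
Right exactness and Theorem \ref{irr} give $\dim\PP(P_s^+)\le2\delta(\Lambda)+2\delta(\Pi)-\dim Z$. Proposition \ref{lower} gives $\dim\PP(P_s^+)\ge2\delta(\Lambda)+2\delta(\Pi)-4s(p-s)$.
\end{proof}

We shall produce enough elements of $Z$ from two extensions of $\Pi$. The first is the lattice module $D=V_{\gamma+\Z\alpha}$. For $\lambda\in\gamma+\Z\alpha$ define a functional $\pi_\lambda$ on $D$ as follows. On $M(1)\otimes e^\lambda$ it is the substitution
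$$\alpha(-1)\mapsto2p,\qquad\alpha(-n)\mapsto0\quad(n\ge2),\qquad e^\lambda\mapsto1,$$
and on the other Fock spaces it is zero. For $a\in M(1)$ and $n\ge2$, every normally ordered monomial in $a_{-n}$ contains some $\alpha(-m)$ with $m\ge2$. So $\pi_\lambda$ kills $a_{-n}D$. It therefore factors through $\ol D$, and the formula for $\omega$ shows that
\begin{equation}\label{pi}
\pi_\lambda(fy)=f(\la\lambda,\alpha\ra)\,\pi_\lambda(y)\qquad(f\in R\text{ homogeneous},\ y\in\ol D).
\end{equation}
Put
$$\rho=\prod_{b\in I_s}\bigl(\mu^2-(2p+b)^2\,T/p\bigr).$$
This polynomial has degree $2s$, it is coprime to $\chi_{1,s}$, and $\Theta_{p+s}=\rho\chi$.

\begin{lemma}\label{rho}
The vector $y=\widehat\chi e^{\gamma+\alpha}$ is a nonzero element of $\C^3\otimes v_3\subset\Lambda$. In $\ol D$, the class of $H_{-2}e^{\gamma+\alpha}$ equals $c\rho y$ with $c\ne0$. In particular $\rho\in Z_3$.
\end{lemma}

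\begin{proof}
The vector $e^{\gamma+\alpha}$ is primary of weight $h_{2,p-s}$. So $y$ has level $2p-s$ and maps to zero in $\Pi$. It lies in $M(1)\otimes e^{\gamma+\alpha}$, while $L_1\subset M(1)\otimes e^\gamma$. Hence $y\in\C^3\otimes v_3$. By (\ref{pi}), $\pi_{\gamma+\alpha}(y)=\chi(2p+s-1)\ne0$. Finally $o(H)e^{\gamma+\alpha}\neq0$ by (F1), and we apply Proposition \ref{rec}(c) with $u=p+s$.
\end{proof}

The second extension is the universal one, $N=P^-_{p-s}/\soc P^-_{p-s}$:
$$0\to\Lambda\otimes U\to N\to\Pi\to0,\qquad\dim U=2 .$$
Since $\End N=\C$, the operator $L(0)$ is semisimple on $N$, and $N$ has a compatible action of $SL_2$. The element $-1\in SL_2$ acts on $N$ by a scalar. It acts by $-1$ on $\Pi$ and by $1$ on $\Lambda$, so $U\cong\C^2$. Write $N=\bigoplus\C^r\otimes N_r$. Then there is an exact sequence
$$0\to L_1\oplus L_3\to N_2\to L_{2,p-s}\to0 .$$
By (\ref{exact}), these two sequences and the one for $D$ remain exact after taking $\mathfrak n$-coinvariants. Choose $v\in N_2$ of level $s$ which maps to a lowest weight vector of $L_{2,p-s}$.

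The projection $N\to\Pi$ lifts to a surjection $\psi:N\to D$, and the lift is unique because $\Hom(N,\Lambda)=0$. Let the maximal torus of $SL_2$ generated by $\alpha(0)$ act on $M(1)\otimes e^{\gamma+n\alpha}$ with weight $2n-1$. Then $D\to\Pi$ is equivariant, and by uniqueness so is $\psi$. Let $e_\pm\in\C^2$ have weights $\pm1$. Comparing weights, we get
\begin{equation}\label{psi}
\psi(\Lambda\otimes e_+)=0,\qquad\psi(e_+\otimes v)\in\C^\times e^{\gamma+\alpha},\qquad\psi(e_-\otimes v)\in M(1)\otimes e^\gamma .
\end{equation}
The vector $\widehat\chi v$ lies in $L_1\oplus\C v_3$. It does not lie in $L_1$, by (\ref{psi}) and Lemma \ref{rho}. Thus
\begin{equation}\label{v3}
v_3\in U(Vir_-)v+L_1 .
\end{equation}

Let $K$ be the kernel of $\PP(\Lambda)\otimes U\to\PP(N)$. It is stable under $SL_2$ and $R$. Every homomorphism $\Lambda\otimes U\to P_s^+$ extends to $N$, so $K\subset Z\otimes U$. Let $K_2\subset Z_1\oplus Z_3$ be the multiplicity space of $\C^2$ in $K$.

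\begin{lemma}\label{sigma}
The projection of $K_2$ to $Z_1$ contains the class of a polynomial $\sigma$ of degree $4p$ which is coprime to $\chi_{1,s}$.
\end{lemma}

\begin{proof}
Multiplication by $\chi$ maps $\ol{N_2}$ into $\ol{L_1}\oplus\ol{L_3}$. Let $\theta:\ol{N_2}\to\ol{L_1}$ be its first component, and let $g_k=\theta(w^{22}_{-k-1}v)$. For $k\ge1$ the class of $g_k$ lies in the projection of $K_2$, by (\ref{J}) for $N$. The degrees of $g_1$ and $g_{s+1}$ are $4p-s$ and $4p$. We claim that they have no common root $b\in I_s$.

Suppose that $b$ is such a root, and put $\varphi(x)=\theta(x)(b)$. For $m>0$ we have $L(m)v\in L_1$, by comparing levels. The operator $\Y^{22}$ maps $L_{3,1}\otimes L_1$ into $L_3((z))$, and $\varphi$ kills $L_3$. So (\ref{hyp}) holds. Proposition \ref{rec}(a) with $u=p+s$ gives $\varphi(w^{22}_{-k-1}v)=0$ for all $k\ge1$. By (\ref{comm}) and (\ref{v3}),
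\begin{equation}\label{vanish}
\varphi(w^{22}_{-k-1}v_3)=0\qquad(k\ge1).
\end{equation}

The map $\C^3\otimes\C^2\subset\C^3\otimes\C^3\otimes U\to U$ given by the invariant form on $\C^3$ is nonzero, since the form is nondegenerate. Therefore the component $L_{3,1}\otimes L_3\to L_1((z))$ of $\Y^{22}$ is a nonzero multiple of the operator $\Y^{31}$ of $\Lambda$. Also $\chi(b)\ne0$, since the roots of $\chi$ have absolute value at least $s+1$. So (\ref{vanish}) says that all of $J_1$ vanishes at $b$. This contradicts the nilpotence of $T$ on $\PP_1$, and the claim follows.

If $0\in I_s$, then $g_1$ has odd degree and $g_1(0)=0$. So we may take $\sigma=g_{s+1}+c\mu^sg_1$ with $c$ generic.
\end{proof}

\begin{proposition}\label{K}
We have $Z_1=\sigma\PP_1$, $Z_3=\rho\PP_3$, $\dim Z=4s(p-s)$ and $K=Z\otimes U$.
\end{proposition}

\begin{proof}
By Theorem \ref{irr} and (\ref{bezout}),
$$\dim\sigma\PP_1\ge s(3p-s)-2ps=s(p-s),\qquad\dim\rho\PP_3\ge ps-s^2=s(p-s).$$
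Lemmas \ref{Zbound}, \ref{rho} and \ref{sigma} now give the first three assertions. They also show that $K_2$ projects onto $Z_1$. It remains to prove that $K$ contains $\C^3\otimes U\otimes\rho$.

Consider the classes in $\ol N$ of the vectors $a_{-2}(e\otimes v)$, where $a\in\C^3=\la E,H,F\ra$ and $e\in\C^2$. They have level $2p+s$, and they vanish in $\ol\Pi$. Indeed, $L_{4,p-s}$ begins at level $2p+2s$, and the component in $\ol{L_{2,p-s}}$ is a multiple of $\Theta_{p+s}=\rho\chi$ by Proposition \ref{rec}(c). So these classes lie in $\ol\Lambda\otimes U$ and define elements of $K\subset Z\otimes U$. The part of $Z$ of level $2p+s$ is $\C^3\otimes\rho$. Hence these elements have the form $\Gamma(a\otimes e)\otimes\rho$ for some $\Gamma\in\End_{SL_2}(\C^3\otimes\C^2)$. We have to show that $\Gamma$ is invertible.

Write $\Gamma=c_0\,{\rm id}+c_1\Omega$, where $\Omega=\sum x_i\otimes x^i$ for dual bases of $\mathfrak{sl}_2$. The operator $\Omega$ is invertible, and $\Omega(H\otimes e_-)\in\C^3\otimes e_+$. Applying $\psi$ with $a=H$ and $e=e_+$, we see from Lemma \ref{rho} that $\Gamma\ne0$. So it is enough to prove that $c_0=0$.

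Apply $\psi$ with $a=H$ and $e=e_-$. By (\ref{psi}), in $\ol D$ we have
\begin{equation}\label{last}
H_{-2}\,\psi(e_-\otimes v)=c\,c_0\,\rho\,Qe^{\gamma-\alpha}+x,
\end{equation}
where $c\ne0$ and $x$ is the class of an element of $C_2(\Lambda)$ of level $2p+s$. The ideal $J_1$ vanishes below level $4p-s$, and $L_5$ begins at level $6p-2s$. Both numbers exceed $2p+s$, so $x\in\C^3\otimes J_3$. There $x$ has degree $2s<2p$, so it is a multiple of $\chi_{1,s}$ by Theorem \ref{irr}. As $\la\gamma,\alpha\ra=s-1\in I_s$, (\ref{pi}) gives $\pi_\gamma(x)=0$.

The functional $\pi_\gamma$ also kills the left side of (\ref{last}). Finally $\rho(s-1)\ne0$, and $\pi_\gamma(Qe^{\gamma-\alpha})$ is a nonzero multiple of $\Res_zz^{s-1-2p}e^{2pz}\ne0$. Thus $c_0=0$.
\end{proof}

\begin{corollary}\label{kill}
Let $\iota:\Lambda\to M$ be an embedding which does not split. Then the kernel of $\PP(\Lambda)\to\PP(M)$ is $Z$.
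\end{corollary}

\begin{proof}
By Proposition \ref{K}, every homomorphism from $\Lambda$ which factors through $N$ kills $Z$. We show that $\iota$ is a sum of such homomorphisms. Its image lies in $\rad M$, so after taking components we may assume that $M$ is indecomposable.

If $M$ is injective, then $\iota$ extends to $N$. Otherwise no indecomposable projective module embeds in $M$. Then $M$ is a quotient of a direct sum $M'$ of modules $P_i^\pm/\soc P_i^\pm$. The radical of $M'$ is semisimple and maps onto $\rad M$, so $\iota$ lifts to $\rad M'$. By (F2), the only summands of $M'$ with $\Lambda$ in their radical are copies of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lower} it suffices to show that $\dim\PP(M)\le\delta(M)$. We use induction on the length. Let $X\subset M$ be an irreducible submodule. By right exactness, it is enough to show that the image of $\PP(X)$ in $\PP(M)$ has dimension at most $\delta(M)-\delta(M/X)$.

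Suppose first that $X\cong\Lambda(s)$ with $s<p$ and that $X$ is not a direct summand. Then (\ref{formula}) gives $\delta(M)-\delta(M/X)=\delta(X)-4s(p-s)$, and we apply Theorem \ref{irr}, Proposition \ref{K} and Corollary \ref{kill}. In all other cases $\delta(M)-\delta(M/X)=\delta(X)$, and Theorem \ref{irr} suffices.
\end{proof}

\section{On Zhu's algebra $A(\W_{p,q})$}\label{sec-pq}

In this section and the next, $p,q\ge2$ are coprime and $V=\W_{p,q}$. This is a subalgebra of $V_{\Z\alpha}$, where now $\la\alpha,\alpha\ra=2pq$ and
$$\omega=\tfrac1{4pq}\alpha(-1)^2{\bf 1}+\tfrac{q-p}{2pq}\alpha(-2){\bf 1} .$$
We change notation and put
$$h_j=\bigl((j+1)p-1\bigr)\bigl((j+1)q-1\bigr),\qquad h=h_1 .$$
Note that $h_j\equiv j\pmod 2$ and $h_2-2h=pq+p+q-1>0$. Let $L_j$ be the irreducible Virasoro module of lowest weight $h_j$.

For $a\in M(1)$, let $\varepsilon(a)\in\C[t]$ be the eigenvalue of $o(a)$ on $e^\lambda$, where $\la\lambda,\alpha\ra=t+q-p$. Explicitly, $\varepsilon$ is the substitution $\alpha(-n)\mapsto(-1)^{n-1}(t+q-p)$. It induces an algebra homomorphism $A(M(1))\to\C[t]$, and
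$$x:=\varepsilon(\omega)=\frac{t^2-(p-q)^2}{4pq}.$$
We use two known results.

\smallskip
\noindent(F4) \cite{TW2}, \cite{MS}; see also \cite{N}. The automorphism group of $V$ is $PSL_2(\C)$, and
$$V=V_c\oplus\bigoplus_{j\ge1}\C^{2j+1}\otimes L_j,$$
where $V_c$ is the universal Virasoro vertex algebra. The maximal proper submodule of $V_c$ is $L_0$, and $L_0\oplus\bigoplus_{j\ge1}\C^{2j+1}\otimes L_j$ is an ideal of $V$. The lattice grading is the weight decomposition for a maximal torus. The singular vectors of $\C^3\otimes L_1$ have a basis $E,H,F$ of charges $\alpha,0,-\alpha$.

\smallskip
\noindent(F5) \cite[Section 5]{TW2}. For $j\ge0$, the singular vector $H^{(j)}$ of charge zero in $\C^{2j+1}\otimes L_j$ can be normalized so that $\varepsilon(H^{(j)})$ equals
$$w_j(t)=\prod_{a=1}^{(j+1)p-1}\ \prod_{b=1}^{(j+1)q-1}(t+aq-bp).$$
This is the specialization formula for Jack polynomials of rectangular shape. We take $H=H^{(1)}$.

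\smallskip
We call $V_c$ and $\C^{2j+1}\otimes L_j$ ($j\ge1$) the components of spin $0$ and spin $j$. Both $O(V)$ and $C_2(V)$ are stable under $PSL_2(\C)$.

In any Zhu's algebra, $[L(-n)a]=(-1)^n((n-1)[\omega]+\wt a)*[a]$ for $n\ge1$. So a Virasoro descendant $y$ of $H^{(j)}$ satisfies
\begin{equation}\label{desc}
[y]=g([\omega])*[H^{(j)}]\ \text{ in }A(V),\qquad\varepsilon(y)=g(x)\,w_j(t),
\end{equation}
with one and the same polynomial $g$. Likewise $[y]=g([\omega])$ and $\varepsilon(y)=g(x)$ for $y\in V_c$.

The polynomial $w_j$ divides $w_{j+1}$, and $w_j(-t)=(-1)^jw_j(t)$. Two pairs $(a,b)$ give the same linear factor exactly when they differ by a multiple of $(p,q)$. This has two consequences. First, every root of $w_1$ is a simple root of $w_1/w_0$. Second, the roots of $w_2$ which are not roots of $w_1$ come from the pairs with $a\le p$, $b\ge2q$ or with $a\ge2p$, $b\le q$. These are $2pq$ simple nonzero roots. Write $w_2(t)=f_{p,q}(x)$, and let $g_{p,q}(x)$ be the monic polynomial whose roots are the $pq$ values of $x$ at these $2pq$ points. Thus $\deg f_{p,q}=h_2/2$ and $\deg g_{p,q}=pq$.

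\begin{lemma}\label{high}
The components of spin $j\ge2$ lie in $O(V)\cap C_2(V)$.
\end{lemma}

\begin{proof}
Let $F^{(j)}$ be the singular vector of spin $j$ and charge $-j\alpha$. The series $Y(F,z)F^{(j-1)}$ is nonzero, since $V_{\Z\alpha}$ is simple, and its coefficients have spin $j$. Its first nonzero coefficient is singular, hence a multiple of $F^{(j)}$. This coefficient is $F_{-n}F^{(j-1)}=F\circ_nF^{(j-1)}$ with
$$n=h_j-h_{j-1}-h+1=(2j-3)pq+p+q\ge2 .$$
Finally, $O(V)$ and $C_2(V)$ are stable under $Vir_-$ and $PSL_2(\C)$.
\end{proof}

The relation $f_{p,q}([\omega])=0$ in the next lemma is due to Tsuchiya and Wood \cite{TW2}. The proof of its minimality adapts the method of \cite[Section 3]{AM2}, which was used for $p=2$ in \cite{AM3}.

\begin{lemma}\label{spin0}
The minimal polynomial of $[\omega]$ in $A(V)$ is $f_{p,q}$, up to a scalar. The component of spin $0$ in $\PP(V)$ is $\C[T]/(T^{h_2/2})$.
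\end{lemma}

\begin{proof}
The tensor $H\otimes H$ has a nonzero component of spin $2$ and no component of spin $1$. So for $n=h_2-2h+1$ the proof of Lemma \ref{high} gives
$$H\circ_nH=y+cH^{(2)},\qquad y\in V_c,\quad c\ne0 .$$
Then $y\in O(V)$. Since $\varepsilon(H\circ_nH)=0$, we have $\varepsilon(y)=-cf_{p,q}(x)$, so $f_{p,q}([\omega])=0$. The top component of $y$ has weight $h_2$, lies in $C_2(V)$, and contains $L(-2)^{h_2/2}{\bf 1}$ with a nonzero coefficient. Thus $T^{h_2/2}=0$ in $\PP(V)$.

Conversely, $O(V)\cap V_c$ is spanned by the components of spin $0$ of the vectors $a\circ_2b$, where $a$ and $b$ have the same spin. The invariant form on $\C^{2j+1}$ does not vanish on the line of weight zero, so we may take $a,b\in M(1)$. Then $\varepsilon(a\circ_2b)=0$. Take the even part in $t$ of this equation. By (\ref{desc}), the value of $\varepsilon$ on the component of spin $0$ lies in the ideal generated by $w_2,w_4,\dots$. Hence it is divisible by $f_{p,q}$. This proves the first assertion. The surjection $\PP(V)\to\gr A(V)$ then shows that $T^{h_2/2-1}\ne0$.
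\end{proof}

\begin{theorem}\label{thm-A}
The annihilator of $[H]$ in $\C[x]$, where $x$ acts as $[\omega]$, is generated by $g_{p,q}$. Consequently, as a module for $PSL_2(\C)$ and $\C[x]$,
$$A(\W_{p,q})\cong\C[x]/(f_{p,q})\ \oplus\ \C^3\otimes\C[x]/(g_{p,q}),$$
and $\dim A(\W_{p,q})=\frac12(3p-1)(3q-1)+3pq$.
\end{theorem}

\begin{proof}
Let $g$ generate the annihilator. It divides $f_{p,q}$. Since $2h<h_2$, the vector $H*H$ lies in $V_c$, and $\varepsilon(H*H)=w_1^2$. So $w_2$ divides $g(x)w_1^2$ by Lemma \ref{spin0}, and therefore $g_{p,q}$ divides $g$. It remains to show that $g(x_0)\ne0$ whenever $x_0$ is the value of $x$ at a root $t_0$ of $w_1$.

Write $Y(E,z)F=y_0+y_1+y_2$ according to spin. By (\ref{desc}),
$$\varepsilon(y_1)=w_1(t)\,\Phi(z,x),\qquad\Phi\in\C[x]((z)).$$
The relations $E\circ_nF\in O(V)$ show that $g$ divides $\Res_z(1+z)^hz^{-n}\Phi(z,x)$ for all $n\ge2$. If $g(x_0)=0$, then $(1+z)^h\Phi(z,x_0)$ is a Laurent polynomial. We shall see that $\Phi(z,x_0)$ is not even a rational function.

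The series $y_0$ is nonzero by the proof of Lemma \ref{spin0}. Its coefficients lie in $L_0$ by (F4), so the first of them is a nonzero multiple of $H^{(0)}$. Hence
$$\Psi(z,t)=\varepsilon(Y(E,z)F)/w_0(t)$$
lies in $\C[t]((z))$, and its first coefficient is a nonzero constant.

In the lattice vertex algebra, $Y(E,z)F$ is the product of $\exp(\sum_{n>0}\alpha(-n)z^n/n)$ and a polynomial in $z^{\pm1}$, the $\alpha(-n)$, and the series $\sum_{n>0}\alpha(-n)z^{n-1}$ and its derivatives. The substitution $\varepsilon$ sends the exponential to $(1+z)^{t+q-p}$ and the last series to $(t+q-p)/(1+z)$. Therefore
$$\Psi(z,t)\in(1+z)^t\,\C[t][z^{\pm1},(1+z)^{-1}].$$
By parity,
$$\Psi(z,t)-\Psi(z,-t)=2\,\frac{w_1(t)}{w_0(t)}\,\Phi(z,x).$$
The integer $t_0$ is a simple root of $w_1/w_0$. So $\Psi(z,t_0)=\Psi(z,-t_0)$, and differentiation at $t=t_0$ gives
$$(w_1/w_0)'(t_0)\,\Phi(z,x_0)=\log(1+z)\,\Psi(z,t_0)+(\text{a rational function of }z).$$
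Since $\Psi(z,t_0)$ is a nonzero rational function, $\Phi(z,x_0)$ is not rational. The decomposition of $A(V)$ now follows from Lemmas \ref{high} and \ref{spin0}.
\end{proof}

\section{The $C_2$-algebra $\PP(\W_{p,q})$}

Put $k_0=(h+1)/2=pq+(p-1)(q-1)$.

\begin{theorem}\label{thm-C2}
There is an integer $k$ with
$$k_0\le k\le k_0+2\bigl(\min(p,q)-1\bigr)$$
such that
$$\PP(\W_{p,q})\cong\C[T]/(T^{h_2/2})\ \oplus\ \C^3\otimes\C[T]/(T^k).$$
The product of $a,b\in\C^3$ is $(a,b)\,T^h$ for a nondegenerate invariant form $(\cdot,\cdot)$. The kernel of $\PP(\W_{p,q})\to\gr A(\W_{p,q})$ is the ideal generated by $\C^3\otimes T^{pq}$.
\end{theorem}

\begin{proof}
Since $L(-1)V\subset C_2(V)$, Lemmas \ref{high} and \ref{spin0} give the decomposition, with some $k\le\infty$. Define $\pi:V\to\C[t]$ by projecting to $M(1)$ and substituting $\alpha(-1)\mapsto t$ and $\alpha(-n)\mapsto0$ for $n\ge2$. On vectors of $M(1)$ of weight $n$, $\pi$ is the term of degree $n$ in $\varepsilon$. Thus
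\begin{equation}\label{piH}
\pi(L(-2)^iH)=(4pq)^{-i}\,t^{2i+h}.
\end{equation}

Let $a,b\in V$ be homogeneous in weight and charge. If $\pi(a_{-2}b)\ne0$, then their charges are opposite and nonzero. So both have weight at least $h$, and $a_{-2}b$ has weight at least $2h+1$. By (\ref{piH}), $L(-2)^iH\notin C_2(V)$ when $2i+h\le2h$. This proves that $k\ge k_0$.

For the upper bound we may assume that $p<q$. Apply Lemma \ref{ward} to the component $L_1\otimes L_1\to L_1((z))$ of the vertex operator, with $v$ the lowest weight vector and $X=\ol{L_1}/\mu\ol{L_1}$. By (\ref{piH}), $X=\C[T]$. Write $f^v=\sum f_nz^n$. Then $f_n$ has degree $n+h$, so it vanishes unless $n$ is odd. We have $f_{-h}\ne0$, because $y_1\ne0$ in the proof of Theorem \ref{thm-A} and the first coefficient of $y_1$ is singular.

Put $d=2p-1$. The weight $h$ corresponds to $\kappa=q/p$ and $(r,s)=(2d+1,1)$ in (\ref{FF}), and
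$$\chi_{2d+1,1}=\mu\prod_{i=1}^d(\mu^2-4i^2\kappa T).$$
So the singular vector $\widehat\chi_{2d+1,1}$ contains $L(-2)^dL(-1)$ with a coefficient $\nu\ne0$. Its other ordered monomials contain fewer than $d$ factors $L(-2)$. By Lemma \ref{ward},
$$\Bigl(\nu T^d\partial_z+\sum_{i<d}T^iD_i\Bigr)f^v=0,$$
where $D_i\in\C[z^{-1},\partial_z]$ lowers the degree in $z$ by $2(d-i)+1$. The coefficient of $z^{n-1}$ gives
$$\nu\,n\,T^df_n\in\sum_{i=1}^d\C[T]\,f_{n+2i}.$$
If $f_1=f_3=\dots=f_{2d-1}=0$, then $f_{-1}=f_{-3}=\dots=f_{-h}=0$, which is false. Hence $f_n\ne0$ for some odd $n$ with $1\le n\le2d-1$. Then $L(-2)^{(n+h)/2}H\in C_2(V)$, and so $k\le k_0+d-1=k_0+2(p-1)$.

The product on $\C^3$ is symmetric and equivariant, so it has the stated form. It is nonzero because $\pi(H_{-1}H)=t^{2h}$ and $h<h_2/2$. The description of the kernel follows by comparison with Theorem \ref{thm-A}.
\end{proof}

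Theorems \ref{thm-A} and \ref{thm-C2} give $d_{p,q}=3(k-pq)$, which proves Theorem \ref{main2}.

\begin{corollary}
We have $\dim\PP(\W_{2,3})=44$, whereas $\dim A(\W_{2,3})=38$.
\end{corollary}

\begin{proof}
Here $h=15$ and $k_0=8$. The computation in \cite[Section 5]{AM2} shows that $\varepsilon(F\circ_2E)$ is the product of $w_1(t)$ and a polynomial of degree $8$ in $x$. So $\pi(F_{-2}E)\ne0$. This means that $f_1\ne0$ in the preceding proof. Hence $k=8$, and the dimension is $20+3\cdot8$.
\end{proof}

\begin{remark}\label{open}
In general $k=k_0$ if and only if $\pi(F_{-2}E)\ne0$. We expect this to hold for all coprime $p,q\ge2$, but we have not proved it.
\end{remark}

\section{A Hahn polynomial identity}

It remains to prove the identity used in Proposition \ref{rec}(c).

\begin{theorem}\label{hahn}
Let $u>p$. Define $F_n\in R$ for $-1\le n\le2p$ by $F_{-1}=0$, $F_0=1$ and
$$n\bigl((n-p)^2-u^2\bigr)F_n=2p(2n-2p-1)\,\mu F_{n-1}+4p(n-2p-1)\,TF_{n-2}.$$
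Then $F_{2p}$ is a nonzero scalar multiple of $\Theta_u$.
\end{theorem}

\begin{proof}
The polynomial $F_n$ is homogeneous of degree $n$, so we may put $T=p$. Its coefficient of $\mu^n$ is nonzero. Let $G_n(\mu)$ be the corresponding monic polynomial. Then
$$G_{n+1}=\mu G_n-\frac{n(n-2p)\bigl(u^2-(n-p)^2\bigr)}{(2n-2p)^2-1}\,G_{n-1}.$$

Write $(y)_k=y(y+1)\cdots(y+k-1)$. The monic Hahn polynomials with parameters $(a,a,m)$ are
$$H_n(y)=\sum_{k=0}^n(-1)^k\binom nk\frac{(a+1+k)_{n-k}\,(k-m)_{n-k}}{(n+2a+1+k)_{n-k}}\,(-y)_k .$$
By \cite[Section 9.5]{KLS} they satisfy
$$H_{n+1}=\Bigl(y-\frac m2\Bigr)H_n-\frac{n(n+2a)(n+2a+m+1)(m-n+1)}{4\bigl((2n+2a)^2-1\bigr)}\,H_{n-1},$$
as rational functions of $a$ and $m$. The coefficients of this recursion are regular at $a=-p$. Taking $a=-p$ and $m=u+p-1$, we get $G_n(\mu)=2^nH_n((\mu+m)/2)$.

For $n=2p$ and $a=-p$, every term of the sum is regular, and the terms with $k<p$ vanish. Put $k=p+i$. The Chu--Vandermonde identity gives
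\begin{align*}
H_{2p}(y)&=(-1)^p(-y)_p\sum_{i=0}^p(-1)^i\binom pi(p-y)_i\,(p-m+i)_{p-i}\\
&=(-1)^p(-y)_p\,(y-m)_p .
\end{align*}
So the roots of $G_{2p}$ are $\pm(m-2i)$ for $0\le i<p$. These are the numbers $\pm(u+j)$ with $j\in I_p$.
\end{proof}

\end{document}
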